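\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1 :} }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\uS}{\underline{S}}
\newcommand{\ts}{\theta^{\ast}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Upper and lower envelopes for the heights of a fragmentation tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Summary.} Let $H_{n,j}$ be the first generation of a multiplicative cascade at which no box holds $j$ of the first $n$ balls. Joseph proved, under conditions on the splitting law, that $H_{n,j}=C_j\ln n+O(\ln\ln n)$ almost surely. We determine the almost sure behaviour of the remainder for every non-trivial splitting law and every $j\geq2$. We obtain its exact upper and lower limits on the scale $\ln\ln n$, its lower envelope up to $o(1)$, and a necessary and sufficient series test for each of the two envelopes.

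\medskip
\noindent\textbf{A.M.S. Classification.} 60 F 15, 60 J 80.

\section{Introduction}

When balls are thrown independently into boxes, the birthday problem asks how long it takes before some box holds $j$ of them. We study this question for a nested family of boxes with random sizes.

Let $\rho=(\rho_1,\rho_2,\dots)$ be a random probability measure on $\mathbb N$, whose law $\nu$ is called the splitting law. Attach independent copies $\rho(u)$ of $\rho$ to the individuals $u$ of the tree $\bigcup_{k\geq0}\mathbb N^k$, and put $p_\varnothing=1$ and $p_{ui}=p_u\rho_i(u)$. The individuals with $p_u>0$ are the boxes, and all others are ignored. Given the masses, balls travel down the tree independently, going from $u$ to $ui$ with probability $\rho_i(u)$. For $j\geq2$, the \emph{height} $H_{n,j}$ is the first generation at which every box holds fewer than $j$ of the first $n$ balls. This occupancy scheme was introduced by Bertoin \cite{Be08}.

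Joseph \cite{Jo} showed, for non-geometric $\nu$, that $H_{n,j}\sim C_j\ln n$ a.s., and that $C_j$ no longer depends on $j$ once $j$ reaches a critical parameter $\ts$. He also bounded the remainder. In the notation of Section 2, he proved that the limit points of
\begin{equation}\label{ratio}
\lambda\,\frac{H_{n,j}-C_j\ln n}{\ln\ln n}
\end{equation}
lie a.s.\ in $[-1/2,1]$ if $j<\ts$. If $j\geq\ts$, he proved that they lie in $[-3/2,1]$, under moment conditions which force the number of fragments to be finite.

Businger \cite{Bu} obtained first-order results for an extension of the model, and Iksanov and Mallein \cite{IM} studied the occupancy counts at late generations. For the heights, the sharpest results we know concern convergence in law in continuous time. Chorbadzhiyska, Minchev and Savov \cite{CMS} found a mixed Gumbel limit for beta-splitting trees with $j=2$. Ma \cite{Ma} found randomly shifted Gumbel limits for homogeneous fragmentations and all $j$, under a non-lattice condition when $j>\ts$. In his setting, (\ref{ratio}) therefore tends in probability to $-\kappa$, where $\kappa=0$, $1/2$ or $3/2$ according as $j<\ts$, $j=\ts$ or $j>\ts$.

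A limit law does not describe the exceptional values of $n$, which govern an almost sure statement such as Joseph's. We shall prove that, for every splitting law, (\ref{ratio}) has lower limit $-\kappa$ and upper limit $1-\kappa$ a.s. This will follow from two exact tests. They say that the birthday times of the successive generations, suitably normalized, have the same upper and lower classes as independent exponential variables. Lattice laws and infinitely many fragments are allowed.

The closest almost sure results concern the minimum of a branching random walk, that is, the largest box. Its oscillations were discovered by Hu and Shi \cite{HS} and refined by A\"{\i}d\'ekon and Shi \cite{AS14}, and Hu \cite{Hu} gave an integral test for its lower limits. Roberts \cite{Ro} established such oscillations for the height of the binary search tree. Lemma \ref{dip} below adapts the second moment argument of \cite{AS10,AS14,Hu}.

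Our main tool is an estimate, with a polynomial error, of the law of the height given an early generation. As in \cite{Jo}, we use Poissonization and branching random walks. We then compare the resulting nonlinear recursion with a killed random walk, as is done for the Fisher--KPP equation in \cite{Br,HNRR}. An exchangeability argument and an entropy argument replace the usual regularity assumptions on the steps.

Section 2 contains the statements and Section 3 the basic tools. The main estimate is proved in Section 4, and the two envelopes are studied in Sections 5 and 6. Section 7 gives an informal explanation of the constants.

\section{Formulation of the main results}

Our only assumption is that $\rho$ is not a.s.\ a Dirac mass; otherwise the balls never separate. For $\theta>1$, put
$$
\LL(\theta):=\E\Big[\sum_i\rho_i^\theta\Big]\in(0,1),\qquad
\varphi(\theta):=\ln\LL(\theta)-\theta\frac{\LL'(\theta)}{\LL(\theta)}.
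$$
The function $\varphi$ is continuous, non-increasing, and positive near $1$. Let $\ts:=\sup\{\theta>1:\varphi(\theta)>0\}\in(1,\infty]$. We fix an integer $j\geq2$ and set
$$
\beta:=\min(j,\ts),\quad\lambda:=-\ln\LL(\beta),\quad C_j:=\frac\beta\lambda,\quad
\kappa:=\begin{cases}0&\text{if }j<\ts,\\1/2&\text{if }j=\ts,\\3/2&\text{if }j>\ts.\end{cases}
$$
Write $|u|$ for the generation of $u$, and define
$$
V(u):=-\beta\ln p_u-\lambda|u|,\quad W_k:=\sum_{|u|=k}e^{-V(u)},\quad
\sigma^2:=\E\sum_{|u|=1}V(u)^2e^{-V(u)}.
$$
Let $Z_k:=W_k$ if $j<\ts$, and $Z_k:=\sum_{|u|=k}V(u)e^{-V(u)}$ otherwise. This martingale converges a.s.\ to a limit $Z\in(0,\infty)$; see Section 3.1. Finally, let $c:=1/j!$ if $j<\ts$, and $c:=\sqrt{2/\pi}/(\sigma j!)$ if $j=\ts$. If $j>\ts$, the constant $c=c(\nu,j)\in(0,\infty)$ is defined after Lemma \ref{profile}.

\begin{theorem}\label{main}
\emph{(i)} For every non-decreasing sequence $(k_n)$ of positive integers, the probability that $H_{n,j}>k_n$ infinitely often is $0$ or $1$ according as
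$$
\sum_n n^{\beta-1}e^{-\lambda k_n}k_n^{-\kappa}
$$
converges or diverges.

\emph{(ii)} Almost surely,
$$
\liminf_{n\to\infty}\big(\lambda H_{n,j}-\beta\ln n+\kappa\ln\ln n+\ln\ln\ln n\big)=\ln(cZ)-\kappa\ln C_j.
$$
In particular, almost surely,
\begin{equation}\label{limits}
\liminf_{n\to\infty}\frac{H_{n,j}-C_j\ln n}{\ln\ln n}=-\frac\kappa\lambda,\qquad
\limsup_{n\to\infty}\frac{H_{n,j}-C_j\ln n}{\ln\ln n}=\frac{1-\kappa}\lambda.
\end{equation}
\end{theorem}

The upper limit in (\ref{limits}) follows from (i) with $k_n=\lfloor(\beta\ln n+a\ln\ln n)/\lambda\rfloor$ for large $n$, since the series then converges exactly when $a>1-\kappa$.

Part (ii) also comes from an exact test, which is best stated for the birthday times
$$
T_k:=\min\{n:H_{n,j}>k\}.
$$
Let $(\mathcal P_x)_{x\geq0}$ be an independent standard Poisson process, and put
$$
q_k(x):=\PP(T_k\leq\mathcal P_x),\qquad\mu_k(x):=x^\beta e^{-\lambda k}k^{-\kappa}.
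$$
With $r=r(k):=\lfloor k^{15/16}\rfloor$, define the deterministic, continuous and increasing functions
$$
\Psi_k(x):=\begin{cases}c\,\mu_k(x)&\text{if }j\leq\ts,\\[1mm]
\displaystyle\frac2{\sigma^2k}\,\E\sum_{|u|=k-r}V(u)^+q_r(xp_u)&\text{if }j>\ts.\end{cases}
$$
In the second case, $\Psi_k$ is comparable to $\mu_k$ in the relevant range. The ratio records the arithmetic properties of $\nu$.

\begin{theorem}\label{lower}
For every non-decreasing real sequence $(t_k)$, the probability that $Z\Psi_k(T_k)>t_k$ infinitely often is $0$ or $1$ according as $\sum_ke^{-t_k}$ converges or diverges. When $j>\ts$, one may replace $\Psi_k$ by $c\mu_k$ if
\begin{equation}\label{cramer}
\limsup_{|t|\to\infty}|\LL(\ts+\mathrm it)|<\LL(\ts).
\end{equation}
\end{theorem}

Since infinitely many fragments are allowed, the results carry over to continuous time.

\begin{coro}
Consider a homogeneous fragmentation with no erosion and a non-zero conservative dislocation measure. Let $H_{n,j}$ be the first time at which all blocks of its restriction to $\{1,\dots,n\}$ have fewer than $j$ elements, and let $\nu$ be the law of the block frequencies at time $1$. Then (\ref{limits}) holds, and so does Theorem \ref{main}(ii) for some deterministic $c\in(0,\infty)$.
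\end{coro}

\begin{pf}
Observed at the multiples of $2^{-p}$, the fragmentation is the occupancy scheme of a cascade (see \cite{Be06}), with $\LL$ replaced by $\LL^{2^{-p}}$. This cascade has the same $\beta$, $\kappa$ and $Z$, and its heights are $\lceil2^pH_{n,j}\rceil$. Taking $p=0$ gives (\ref{limits}). Moreover, for every $p$, the lower limit in (ii), minus $\ln Z$, is a.s.\ within $\lambda2^{-p}$ of a constant. It is therefore a.s.\ constant.
\end{pf}

As an illustration, take $\rho=(U,1-U,0,\dots)$ with $U$ uniform, the example treated in \cite{Jo}. Here $\LL(\theta)=2/(\theta+1)$, $\ts\approx3.311$, and (\ref{cramer}) holds. The two limits in (\ref{limits}) are $0$ and $1/\ln(3/2)$ for $j=2$, and $0$ and $1/\ln2$ for $j=3$. For every $j\geq4$ they are approximately $-1.953$ and $-0.651$, the values found in \cite{Ro} for the binary search tree.

\section{Preliminaries}

The letter $C$ denotes positive constants which depend only on $\nu$ and $j$ and may change from line to line. We write $\tO(A)$ for $O(A)$ times a fixed power of the logarithm of the large parameter. In almost sure statements, the constants implied by $O$ and $\tO$ may be random. Let $\F_k:=\sigma(p_u,|u|\leq k)$ for $k\leq\infty$.

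We often use the following fact. If $(\mathcal H_k)$ is a filtration and $\sum_k\PP(A_k|\mathcal H_k)<\infty$ a.s., then a.s.\ only finitely many of the events $A_k$ occur, whether or not they are adapted. Indeed, the expected number of $k$ such that $A_k$ occurs and $\sum_{i\leq k}\PP(A_i|\mathcal H_i)\leq M$ is at most $M$.

\subsection{Some results on branching random walks}

We have $\sum_{|u|=1}e^{-V(u)/\beta}=e^{\lambda/\beta}$ and $\beta>1$. This gives the deterministic bounds
\begin{equation}\label{bounded}
\sum_{|u|=1}e^{-V(u)}\leq e^\lambda,\qquad\sum_{|u|=1}(1+V(u)^2)e^{-V(u)}\leq C.
\end{equation}
Let $(S_n)$ be the random walk whose step $X$ satisfies $\E f(X)=\E\sum_{|u|=1}e^{-V(u)}f(V(u))$. Writing $u_i$ for the ancestor of $u$ in generation $i$, we have the many-to-one formula
$$
\E\sum_{|u|=n}e^{-V(u)}f(V(u_1),\dots,V(u_n))=\E f(S_1,\dots,S_n).
$$
Note that $X\geq-\lambda$, that $\E X=\varphi(\beta)$, and that $\E e^{\eps_0X}<\infty$ for $\eps_0:=1-1/\beta$. Under $\PP_x$ the walk starts from $x$, and $\uS_n:=\min_{0\leq i\leq n}S_i$.

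If $j<\ts$, then $\E X>0$. We fix $\delta\in(0,1/j]$ such that $\gamma:=\E e^{-\delta X}<1$, and put $W'_k:=\sum_{|u|=k}e^{-(1+\delta)V(u)}$, which has mean $\gamma^k$. By Biggins' theorem \cite{Bi}, $W_k$ converges to a positive limit a.s.

If $j\geq\ts$, then $\E X=0$. Also $\sigma>0$, since $X=0$ a.s.\ would force $\rho$ to be a Dirac mass. In this boundary case $W_k\to0$ a.s., and the derivative martingale $Z_k$ converges to a limit which is positive on survival \cite{BK,Ai}. The moment conditions of these theorems follow from (\ref{bounded}), and survival is certain here. We shall use the following standard bounds, valid for $x,a,s,n\geq0$ (see \cite{AS10} and \cite[Section 2.2]{Hu}):
\begin{gather}
\PP_x(\uS_n\geq0)\leq\frac{C(1+x)}{\sqrt{n+1}},\qquad\sup_{z\in\mathbb R}\PP(S_n\in[z,z+1])\leq\frac C{\sqrt{n+1}},\label{R1}\\
\PP_x\Big(\uS_n\geq0,\ \min_{2n/3\leq i\leq n}S_i\geq a,\ S_n-a\in[s,s+1]\Big)\leq\frac{C(1+x)(1+s)}{(n+1)^{3/2}}.\label{R2}
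\end{gather}
Applying (\ref{R2}) from the first visit to $[s,s+1]$ gives
\begin{equation}\label{R3}
\sum_{n\geq0}\PP_x(\uS_n\geq0,\ S_n\in[s,s+1])\leq C(1+s)^2.
\end{equation}
By the maximal inequality for $(W_k)$, an individual at position $s\geq0$ has a descendant at a negative position with probability at most $e^{-s}$.

We shall condition on the generations $m_i:=2^{2^i}$.

\begin{lemma}\label{env}
The following holds a.s.\ as $m\to\infty$ along $(m_i)$. If $j<\ts$, then $W'_m$ and $Z_m-Z$ decay exponentially. If $j\geq\ts$, then eventually $V(u)\geq0$ for all $|u|=m$, and
$$
\sum_{|u|=m}V(u)^pe^{-V(u)}=\tO(m^{(p-1)/2})\quad(p=0,1,2,3),\qquad Z_m-Z=O(m^{-1/5}).
$$
\end{lemma}

\begin{pf}
If $j<\ts$, the von Bahr--Esseen inequality gives $\E|W_{k+1}-W_k|^{1+\delta}\leq C\E W'_k=C\gamma^k$. The claim follows from Markov's inequality and the Borel--Cantelli lemma.

Let $j\geq\ts$. As $W_k\to0$, we have $\min_{|u|=k}V(u)\to\infty$ and $\inf_uV(u)>-\infty$. Fix $a\in\mathbb N$, and sum $(V(u)+a)^pe^{-V(u)}$ over those $|u|=m$ whose ancestral line stays in $[-a,\infty)$. The mean of this sum is $\E_a[S_m^p;\uS_m\geq0]$. It is $\tO(m^{(p-1)/2})$ by (\ref{R1}), because $\PP(|S_m|>\sqrt m\ln m)$ decays faster than any power of $m$. Since $\sum_i1/\ln m_i<\infty$, Markov's inequality gives the same bound a.s., with one more logarithm. Taking $a$ large proves the first estimate.

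Now condition on $\F_m$, with all positions in generation $m$ non-negative, and freeze each line of descent when it first becomes negative. The sum of $Ve^{-V}$ over the frozen individuals and the current unfrozen ones is a martingale started from $Z_m$. By (\ref{bounded}), an individual at $s\geq0$ contributes a centred increment bounded by $C(1+s)e^{-s}$. By (\ref{R3}), the total variance is at most
$$
C\sum_{|u|=m}e^{-V(u)}\sum_n\E_{V(u)}\big[(1+S_n)^2e^{-S_n};\uS_n\geq0\big]\leq CW_m.
$$
Except with probability at most $W_m$, nobody is frozen, and the limit is then $Z$. Hence $\PP(|Z-Z_m|>m^{-1/5}|\F_m)\leq Cm^{2/5}W_m$, which is a.s.\ summable along $(m_i)$.
\end{pf}

\subsection{Poissonization}

Throw the balls at the jump times of $\mathcal P$, and let $\tau_k$ be the time at which ball number $T_k$ is thrown, so that $q_k(x)=\PP(\tau_k\leq x)$. Given $\F_\infty$, the numbers of balls received by disjoint boxes, or during disjoint time intervals, are independent Poisson variables. Keeping each ball with probability $t\in[0,1]$ shows that
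\begin{equation}\label{thin}
t^jq_k(x)\leq q_k(tx)\leq q_k(x).
\end{equation}
The same inequalities hold for $\PP(\tau_k\leq x|\F_\infty)$ and for $\Psi_k$.

We change variables by setting
$$
y=\lambda k-\beta\ln x,\qquad w_k(y):=e^yq_k(x).
$$
Then $\mu_k(x)=e^{-y}k^{-\kappa}$, and for $|u|=i\leq k$,
\begin{equation}\label{change}
q_{k-i}(xp_u)=e^{-y-V(u)}w_{k-i}(y+V(u)).
\end{equation}
By (\ref{thin}), $\ln w_k$ is $j$-Lipschitz. Since $e^{-x}x^j/j!\leq q_0(x)\leq\min(1,x^j/j!)$, we have
\begin{equation}\label{w0}
w_0(y)\leq\min\big(e^y,e^{-(j/\beta-1)y}/j!\big)\leq1,\qquad j!\,w_0(y)\geq1-e^{-y/j}\ \text{ if }\beta=j.
\end{equation}

\begin{lemma}\label{squeeze}
Let $Qf(y):=\E f(y+X)$. For $k\geq1$ and $y\in\mathbb R$, we have $w_k(y)\leq\min(1,e^y)$ and
$$
(1-e^{\lambda-y})^+\,Qw_{k-1}(y)\leq w_k(y)\leq Qw_{k-1}(y).
$$
\end{lemma}

\begin{pf}
The branching property gives $q_k(x)=\E[1-\prod_{|u|=1}(1-q_{k-1}(xp_u))]$. The quantity in brackets lies between $\Sigma(1-\Sigma)$ and $\Sigma$, where $\Sigma:=\sum_{|u|=1}q_{k-1}(xp_u)$. By (\ref{change}), $\E\Sigma=e^{-y}Qw_{k-1}(y)$. This proves the upper bound, and $w_k\leq1$ by induction. Then (\ref{bounded}) gives $\Sigma\leq e^{\lambda-y}$, whence the lower bound. Finally, $w_k(y)\leq e^y$ because $q_k\leq1$.
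\end{pf}

Let $n\leq l\leq k$ and $b:=4j\ln(k+2)$. Iterate the lower bound while the walk stays above $b$, and the upper bound until it falls below $-b$. This gives
\begin{equation}\label{star}
\E_y[w_{l-n}(S_n);\uS_n\geq b]-ne^{\lambda-b}\leq w_l(y)\leq\E_y[w_{l-n}(S_n);\uS_n\geq-b]+e^{-b}.
\end{equation}
Take $n=l=k$ and use (\ref{w0}), with (\ref{R1}) if $j=\ts$ and (\ref{R2}) if $j>\ts$. We obtain
\begin{equation}\label{crude}
w_k(y)\leq C\ln^2(k+2)\,(1+y^+)(k+1)^{-\kappa}\qquad(k\geq0,\ y\in\mathbb R).
\end{equation}

\section{Study of the conditional law of the birthday times}

For $k\geq4$, let $m=m(k)$ be the term of $(m_i)$ such that $m^2\leq k<m^4$. We call $x$ \emph{$k$-admissible} if $k^{-2}\leq\mu_k(x)\leq\ln^2k$. For large $k$, this implies $|y|\leq2\ln k$. We have
\begin{equation}\label{product}
\PP(\tau_k>x|\F_m)=\prod_{|u|=m}(1-q_{k-m}(xp_u))\geq1-\Lambda_k(x),\quad\Lambda_k(x):=\sum_{|u|=m}q_{k-m}(xp_u).
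\end{equation}

\begin{prop}\label{key}
For large $k$ and $k$-admissible $x$, we have $C^{-1}\leq\Psi_k(x)/\mu_k(x)\leq C$. Almost surely, uniformly in $k$-admissible $x$,
\begin{gather}
\Lambda_k(x)=Z\Psi_k(x)\big(1+O(k^{-1/20})\big),\label{Lam}\\
\PP(\tau_k>x|\F_m)=\exp\big(-Z\Psi_k(x)+o(1)\big).\label{void}
\end{gather}
\end{prop}

The last assertion follows from the others. Indeed, each term of $\Lambda_k(x)$ is at most $e^{-y}(W'_m)^{1/(1+\delta)}$ if $j<\ts$. Otherwise, by (\ref{crude}), it is $\tO((1+V(u))e^{-V(u)})=\tO(W_m^{1/2})$. By Lemma \ref{env}, the terms are thus bounded by a negative power of $k$, while their sum is $O(\ln^2k)$. Taking logarithms in (\ref{product}) gives (\ref{void}).

\subsection{The case $j\leq\ts$}

Here only (\ref{Lam}) needs a proof. Suppose that $j<\ts$, and put $d_k:=1-j!\,w_k\in[0,1]$. By (\ref{w0}) and Lemma \ref{squeeze},
$$
d_0(y)\leq e^{-\delta y},\qquad d_k(y)\leq Qd_{k-1}(y)+\min(1,e^{\lambda-y})\leq Qd_{k-1}(y)+e^{\lambda-\delta y}.
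$$
As $\gamma<1$, it follows that $d_k(y)\leq Ce^{-\delta y}$ for all $k$ and $y$. Therefore $\Lambda_k(x)=ce^{-y}(W_m+O(e^{-\delta y}W'_m))$, and Lemma \ref{env} gives (\ref{Lam}).

Suppose that $j=\ts$. By \cite{KMT}, the first $n$ steps of the walk can be coupled with a Brownian motion of variance $\sigma^2$ to within $C\ln n$, except with probability $O(1/n)$. Hence, uniformly in $z$,
$$
\PP_z(\uS_n\geq0)=\PP(\sigma\sqrt n\,|\mathcal N|\leq z)+O(n^{-1/2}\ln n),
$$
where $\mathcal N$ is standard normal. Now (\ref{star}) and (\ref{w0}) yield, for $v\geq0$ and $|y|\leq2\ln k$,
$$
w_{k-m}(y+v)=c\,(k-m)^{-1/2}\big(v+O(\ln k+v^3/k)\big).
$$
By Lemma \ref{env}, $\Lambda_k(x)=c\mu_k(x)(Z_m+\tO(m^{-1/2}+m/k))$. Since $k^{1/4}<m\leq k^{1/2}$, this gives (\ref{Lam}).

\subsection{The case $j>\ts$}

Put $\|f\|:=\sum_{s\in\mathbb Z}\sup_{[s,s+1]}|f|$. By (\ref{R1}),
\begin{equation}\label{conc}
\sup_z|\E f(z+S_n)|\leq C\|f\|\,n^{-1/2}.
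\end{equation}
For large $r$, (\ref{w0}) gives $w_0(s)\leq e^{-s/\sqrt r}$, so that $w_r(s)\leq\E w_0(s+S_r)\leq Ce^{-s/\sqrt r}$. Use this bound for $s>\sqrt r\ln^2r$, the bound $e^s$ for $s<-2\ln r$, and (\ref{crude}) in between. We get
\begin{equation}\label{norms}
\|(1+s^+)^pw_r\|=\tO(r^{(p-1)/2})\quad(p=-1,0,1,2),\qquad\|s^-w_r\|=\tO(r^{-3/2}).
\end{equation}
The region $|s|>\sqrt r\ln^2r$ contributes less than any power of $r$ to these norms.

Let $G(s):=s^+w_r(s)$, with $r=r(k)$. By the many-to-one formula, (\ref{conc}) and (\ref{norms}), for admissible $x$,
\begin{equation}\label{PsiG}
\frac{\Psi_k(x)}{\mu_k(x)}=\frac{2\sqrt k}{\sigma^2}\E[S_{k-r}^+w_r(y+S_{k-r})]=\frac{2\sqrt k}{\sigma^2}\E G(y+S_{k-r})+\tO(r^{-1/2}).
\end{equation}
We say that $X$ is \emph{lattice} if $X\in\alpha+h\mathbb Z$ a.s.\ for some $\alpha$ and some $h>0$, and we then take $h$ maximal. Otherwise we put $\alpha=0$.

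\begin{lemma}\label{profile}
There is a continuous function $\chi:\mathbb R\to(0,\infty)$, which is $h$-periodic in the lattice case and constant otherwise, such that uniformly in $k$-admissible $x$,
$$
\Psi_k(x)/\mu_k(x)=\chi(y+k\alpha)+o(1).
$$
Under (\ref{cramer}), $\chi$ is constant and the error is $\tO(k^{-1/16})$. In all cases, $\|G\|+\|G'\|\leq C$.
\end{lemma}

We define $c:=\min\chi$.

\begin{pf}
For $\vartheta\in\mathbb R$, let $\omega_r$ be $h$ times the counting measure on $\vartheta-r\alpha+h\mathbb Z$ in the lattice case, and Lebesgue measure otherwise. Then
\begin{equation}\label{dual}
\int f\,Qg\,d\omega_r=\int\E[f(s-X)]\,g(s)\,\omega_{r-1}(ds).
\end{equation}
Put $I_r(\vartheta):=\int sw_r(s)\,\omega_r(ds)$. As $\E X=0$, we have $I_{r-1}-I_r=\int s\,(Qw_{r-1}-w_r)\,d\omega_r$. By Lemma \ref{squeeze} and (\ref{crude}),
$$
0\leq Qw_{r-1}(s)-w_r(s)\leq\min(1,e^{\lambda-s})\min\big(Ce^{\eps_0s},\ \tO(r^{-3/2})(1+s^+)\big).
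$$
Hence $I_{r-1}-I_r=\tO(r^{-3/2})$, and $I_r=I+\tO(r^{-1/2})$ uniformly in $\vartheta$. The limit $I$ is continuous, and is periodic or constant.

We next show that $I>0$. Let $\psi(t):=t^+-(1-e^{-\eps_0t^+})/\eps_0$. This function is convex and $C^1$, with $0\leq\psi(t)\leq t^+$ and $\psi''(t)=\eps_0e^{-\eps_0t}$ for $t>0$. Use Taylor's formula on $\{X<0\}$ and convexity on $\{X\geq0\}$. For $t\geq0$, this gives
$$
\E\psi(t-X)\geq\psi(t)+C^{-1}e^{-\eps_0t}.
$$
Also $\E[\psi(t-X)e^{-(t-X)}]\leq Ce^{-\eps_0t}$, because $\eps_0<1$ and $\E e^{\eps_0X}<\infty$. So, for a large constant $A$, the function $f(s):=\psi(s-A)$ satisfies
$$
\E\big[f(s-X)(1-e^{\lambda-(s-X)})^+\big]\geq f(s)\quad\text{for all }s,
$$
the case $s<A$ being trivial. By (\ref{dual}) and Lemma \ref{squeeze}, $\int fw_r\,d\omega_r$ is non-decreasing in $r$. Since $f(s)\leq s^+$, the last estimate in (\ref{norms}) gives $I\geq\int fw_0\,d\omega_0>0$.

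As $\ln w_r$ is $j$-Lipschitz, we have $|G'|\leq C(1+s^+)w_r$ and
$$
\|(1+s^+)w_r\|\leq C\int(1+s^+)w_r\,d\omega_r\leq C.
$$
This proves the last assertion of the lemma.

Finally, we claim that
$$
\sigma\sqrt{2\pi k}\,\E G(y+S_{k-r})=I(y+k\alpha)+o(1).
$$
Only the values of $G$ at $|s|\leq\sqrt r\ln^2r=o(\sqrt k)$ matter. In the lattice case, the claim follows from Gnedenko's local limit theorem. Otherwise, Stone's theorem \cite{St} shows that an interval of fixed length $\eta$ in this range has probability $(\eta+o(1))/(\sigma\sqrt{2\pi k})$, uniformly. Replacing $G$ by a step function of mesh $\eta$ costs $O(\eta\|G'\|)$, and we let $\eta\to0$.

Condition (\ref{cramer}) is Cram\'er's condition for $X$. Under it, the one-term Edgeworth expansion of the distribution function of $S_n$ has uniform error $O(1/n)$ \cite[XVI.4]{Fe}. We may then take $\eta=k^{-1/4}$, and the relative error on each interval is $\tO(r/k+k^{-1/4})=\tO(k^{-1/16})$. By (\ref{PsiG}), the lemma holds with $\chi=\sqrt{2/\pi}\,\sigma^{-3}I$.
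\end{pf}

To prove (\ref{Lam}), we need two facts about the walk. The first removes the barrier in (\ref{star}).

\begin{lemma}\label{bridge}
Uniformly in $z\in\mathbb R$ and in measurable $F:\mathbb R\to[0,1]$,
$$
\E_z[F(S_n);\uS_n\geq0]=\E_z\Big[F(S_n)\Big(1-e^{-2z^+S_n^+/(\sigma^2n)}\Big)\Big]+\tO\Big(\E_z\frac{F(S_n)}{1+S_n^+}\Big)+O(n^{-3}).
$$
\end{lemma}

\begin{pf}
We may assume that $z\geq0$ and that $n$ is large. Let $X_1,\dots,X_n$ be the steps, and let $\mathcal G_i$ be generated by their unordered multiset together with $X_1,\dots,X_i$. Then $s:=S_n$ is $\mathcal G_0$-measurable. Given $\mathcal G_i$, the step $X_{i+1}$ is uniform among the $t:=n-i$ remaining steps.

Put $\ell:=\ln^6n$. Call $i$ \emph{regular} if the remaining steps are bounded by $\ell$, their sum is within $\ell\sqrt t$ of $0$, and the sum of their squares is within $\ell\sqrt t$ of $\sigma^2t$. This event belongs to $\mathcal G_i$. By truncation at $\ln^2n$ and Hoeffding's inequality, the event $R$ that all indices are regular has probability $1-O(n^{-3})$.

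The values $s<\ell^{10}$ are covered by the error term, so suppose that $s\geq\ell^{10}$. Let $t_0:=s^2/\ell^3$, and let $T$ be the first $i$ such that $S_i<0$, or $i$ is not regular, or $n-i\leq t_0$. Put
$$
Y_i:=\exp\Big(-\frac{2sS_i}{\sigma^2(n-i)}\Big).
$$
For $i<T$ we have $Y_i\leq1$, $S_i=\tO(\sqrt t)$ and $g:=2s/(\sigma^2t)=\tO(t^{-1/2})$. The exponent below is bounded, since $t>\ell^{17}$, so
\begin{align*}
\frac{Y_{i+1}}{Y_i}&=\exp\Big(-gX_{i+1}-g\frac{S_i+X_{i+1}}{t-1}\Big)\\
&=1-gX_{i+1}-\frac{gS_i}t+\frac{g^2X_{i+1}^2}2+\tO(t^{-3/2}).
\end{align*}
Given $\mathcal G_i$, the first two moments of $X_{i+1}$ are $(s-S_i)/t$ and $\sigma^2+\tO(t^{-1/2})$. Since $gs/t=g^2\sigma^2/2$, the ratio has conditional mean $1+\tO(t^{-3/2})$. Summing over $t>t_0$, we get $\E[Y_T|\mathcal G_0]=Y_0+\tO(1/s)$.

If $S_T<0$, then $S_T\geq-\lambda$ and $n-T\geq t_0-1$, so $Y_T=1+O(\ell^3/s)$. In particular, $Y_T\leq2$ in all cases. If $S_T\geq0$ and $R$ holds, then $n-T\leq t_0$, and $|S_i-s|\leq\ell\sqrt{t_0}\leq s/2$ for all $i\geq T$. In that case $\uS_n\geq0$ and $Y_T\leq e^{-\ell^3/\sigma^2}$. Consequently
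$$
\PP_z(\uS_n<0|\mathcal G_0)=Y_0+\tO(1/s)+O\big(\PP(R^c|\mathcal G_0)+n^{-3}\big).
$$
Multiply by $F(s)$ and integrate.
\end{pf}

The second fact says that the walk forgets its first $m$ steps. It is a quantitative form of the entropy argument for random walks \cite{KV}.

\begin{lemma}\label{entropy}
Let $m=m_i\geq4$ and $N:=m^2/4$, and let $U$ be uniform on $[0,1/m]$ and independent of the walk. Let $\Delta_m(v)$ be the total variation distance between the laws of $v+S_{N-m}+U$ and $S_N+U$. Then, a.s.,
$$
\sum_{|u|=m}V(u)e^{-V(u)}\Delta_m(V(u))=\tO(m^{-1/4}).
$$
\end{lemma}

\begin{pf}
We use standard properties of mutual information \cite{CT}. Write $S_N$ as a sum of $m/4$ independent copies of $S_m$. The mutual information between this family and $S_N+U$ is the differential entropy of $S_N+U$ minus that of $U$. It is thus at most $\frac12\ln(2\pi e(\sigma^2N+1))+\ln m$. Mutual information is superadditive over independent variables, so the information between $S_m$ and $S_N+U$ is $\tO(1/m)$. Pinsker's inequality gives $\E\Delta_m(S_m)^2=\tO(1/m)$. By the Cauchy--Schwarz inequality, for fixed $a$,
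$$
\E[(S_m+a)\Delta_m(S_m);\uS_m\geq-a]=\tO(m^{1/4}m^{-1/2}).
$$
We conclude by Markov's inequality, as in Lemma \ref{env}.
\end{pf}

\begin{pf}[Proof of Proposition \ref{key} for $j>\ts$]
The first assertion follows from Lemma \ref{profile}. Let $n:=k-m-r$ and $\Gamma(v):=\E G(y+v+S_n)$ for $v\geq0$. Apply (\ref{star}) with $l=k-m$, and then Lemma \ref{bridge} with the barrier moved to $\pm b$. We use
$$
(y+v\mp b)^+=v+O(\ln k),\quad(s\mp b)^+=s^++O(\ln k),\quad1-e^{-t}=t+O(t^2)\ \ (t\geq0).
$$
Bounding each error by (\ref{conc}) and (\ref{norms}), we find
$$
k^{3/2}w_{k-m}(y+v)=\frac{2\sqrt k}{\sigma^2}\,v\,\Gamma(v)+\tO\Big(\frac kr+\Big(1+\frac v{\sqrt r}\Big)+\frac{vr}k+\frac{(1+v)^2\sqrt r}k\Big).
$$
The four errors come, in order, from Lemma \ref{bridge}, from the shifts by $O(\ln k)$, from replacing $n$ by $k$, and from the term $O(t^2)$. Their sum is $\tO(k^{1/16}+vk^{-1/16}+v^2k^{-1/2})$.

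Let $f(s):=\E G(y+s+S_{k-r-N})$. For large $k$ we have $k-r-N\geq k/2$. By (\ref{conc}) and Lemma \ref{profile}, both $f$ and its Lipschitz constant are at most $Ck^{-1/2}$. Since $\Gamma(v)=\E f(v+S_{N-m})$ and $\E G(y+S_{k-r})=\E f(S_N)$,
$$
\sqrt k\,\big|\Gamma(v)-\E G(y+S_{k-r})\big|\leq C\big(\Delta_m(v)+1/m\big).
$$
Now take $v=V(u)$, multiply by $e^{-V(u)}$, and sum over $|u|=m$. By (\ref{change}), (\ref{PsiG}) and Lemmas \ref{env} and \ref{entropy},
$$
\frac{\Lambda_k(x)}{\mu_k(x)}=Z_m\frac{\Psi_k(x)}{\mu_k(x)}+\tO\big(k^{1/16}m^{-1/2}+k^{-1/16}+m^{1/2}k^{-1/2}+m^{-1/4}\big).
$$
The error is $\tO(k^{-1/16})$, and $Z_m-Z=O(k^{-1/20})$. This proves (\ref{Lam}).
\end{pf}

\subsection{Depoissonization}

We return to a general $j$. By Proposition \ref{key}, (\ref{product}) and the Borel--Cantelli argument of Section 3, a.s.\ $k^{-3/2}\leq\mu_k(\tau_k)\leq\ln^{3/2}k$ for large $k$. Thus $\tau_k$ grows exponentially, and $T_k=\mathcal P_{\tau_k}=\tau_k(1+O(\tau_k^{-1/3}))$. Using (\ref{thin}) for $\Psi_k$, we conclude that a.s.\ $T_k$ is eventually $k$-admissible, and
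\begin{equation}\label{depo}
T_k\sim\tau_k,\qquad\ln T_k\sim k/C_j,\qquad\Psi_k(T_k)-\Psi_k(\tau_k)\to0.
\end{equation}
In particular, $H_{n,j}\sim C_j\ln n$ a.s.

\section{Study of the upper envelope}

The height is unusually large when a birthday time is unusually small. Theorem \ref{main}(i) will follow from the next statement.

\begin{prop}\label{small}
For any non-negative sequence $(x_k)$, the probability that $\tau_k\leq x_k$ infinitely often is $0$ or $1$ according as $\sum_k\mu_k(x_k)$ converges or diverges. The same holds for $T_k$.
\end{prop}

When $j>\ts$, we need to produce unusually large boxes.

\begin{lemma}\label{dip}
Suppose that $j>\ts$. Let $\K\subset\mathbb N$, and let $a_k\in[0,\frac32\ln k]$ be such that $\sum_{k\in\K}e^{a_k}k^{-3/2}=\infty$. Then a.s.
$$
\liminf_{k\to\infty,\ k\in\K}\Big(\min_{|u|=k}V(u)-a_k\Big)<\infty.
$$
\end{lemma}

\begin{pf}
We show that this event has probability at least $C^{-1}$, assuming only that $a_k\in[0,2\ln k]$ for large $k$. This suffices. Indeed, applying the bound to the descendants of one individual of generation $p$, with the shifted sequence, shows that the conditional probability given $\F_p$ is at least $C^{-1}$ for all $p$. L\'evy's zero--one law then applies.

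Put $\eps_k:=e^{a_k}k^{-3/2}$ and
$$
R_k:=\{\uS_k\geq0,\ S_i\geq a_k\text{ for }k/2<i\leq k,\ S_k\leq a_k+A\}.
$$
For a suitable constant $A$ and all large $k$, we have $\PP(R_k)\geq C^{-1}k^{-3/2}$, uniformly in $a_k\in[0,2\ln k]$. This is \cite[Lemma A.3]{AS10} for even $k$. For odd $k$, add a last step which is non-negative and bounded. We remove the small indices from $\K$.

Call $u$ \emph{good} if $|u|=k\in\K$ and its ancestral path satisfies $R_k$. Let $M_n$ be the number of good individuals up to generation $n$, and $\Sigma_n:=\sum_{k\in\K,k\leq n}\eps_k$. By the many-to-one formula, $\E M_n\geq C^{-1}\Sigma_n$.

To bound $\E M_n^2$, it suffices by symmetry to count good pairs $(u,u')$ with $|u|=l$, $|u'|=k$ and $a_k\leq a_l$. Fix $u$ and condition on the splittings of $u_0,\dots,u_l$. Consider those $u'$ of generation $k$ whose last common ancestor with $u$ is $u_i$, and put $s=V(u_i)$. By (\ref{R2}) and (\ref{bounded}), the mean number of good ones is at most
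$$
\begin{cases}C\eps_k(1+s)e^{-s}&\text{if }i\leq k/2,\\
C(1+s-a_k)e^{a_k-s}(k-i+1)^{-3/2}\,\mathbf 1_{s\geq a_k}&\text{if }k/2<i\leq k.\end{cases}
$$
In the second case, $a_k\leq a_i^*:=\min(a_l,2\ln(2i+1))$. The sum over $k$ is therefore at most $C(1+\Sigma_n)f_i(s)$, where $f_i(s):=e^{-(s-a_i^*)^+/2}$. Hence
$$
\E M_n^2\leq C(1+\Sigma_n)\sum_{l\in\K,\,l\leq n}e^{a_l}\sum_{i\leq l}\E[f_i(S_i);R_l].
$$
Apply (\ref{R2}) before and after time $i$, noting that $a_i^*=a_l$ when $i>3l/4$. This gives
$$
\E[f_i(S_i);R_l]\leq Cl^{-3/2}\times\begin{cases}(i+1)^{-3/2}\ln^3(i+2)&\text{if }i\leq3l/4,\\(l-i+1)^{-3/2}&\text{if }i>3l/4.\end{cases}
$$
Thus $\E M_n^2\leq C\Sigma_n(1+\Sigma_n)$. As $\Sigma_n\to\infty$, the Paley--Zygmund inequality shows that $M_n\to\infty$ with probability at least $C^{-1}$. Each generation has finitely many good individuals, so the claim follows.
\end{pf}

\begin{pf}[Proof of Proposition \ref{small}]
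The criterion is unchanged when $x_k$ is multiplied by a constant, so by (\ref{depo}) it suffices to treat $\tau_k$.

Suppose that the series converges. Increasing $x_k$ if necessary, we may assume that it is admissible for large $k$. Then $\PP(\tau_k\leq x_k|\F_m)\leq\Lambda_k(x_k)=O(\mu_k(x_k))$ is a.s.\ summable, as required.

Suppose that the series diverges. Discard the indices with $\mu_k(x_k)<2^\beta k^{-3/2}$, decrease the other $x_k$ if necessary so that $\mu_k(x_k)\leq1$, and round them down to powers of $2$. Among the indices sharing a value of $x_k$, keep only the smallest. Since $\mu_{k+1}\leq e^{-\lambda}\mu_k$, the series still diverges on the remaining set $\K$. For large $k\in\K$, we have $\eps_k:=\mu_k(x_k)\in[k^{-3/2},1]$.

The intervals $(x_k/2,x_k]$, $k\in\K$, are disjoint. Given $\F_\infty$, the events that a box $u$ of generation $k\in\K$ receives at least $j$ balls during $(x_k/2,x_k]$ are therefore independent. Only finitely many of them occur for each $k$. It thus suffices to prove that
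\begin{equation}\label{diverge}
\sum_{k\in\K}\sum_{|u|=k}q_0(x_kp_u/2)=\infty\quad\text{a.s.}
\end{equation}
If $j>\ts$, then $(x_kp_u)^\beta=e^{a_k-V(u)}$ with $a_k:=\ln(\eps_kk^{3/2})$. By Lemma \ref{dip}, infinitely many terms in (\ref{diverge}) are bounded away from $0$.

If $j\leq\ts$, the inner sum is at least $C^{-1}\min(1,\eps_kk^\kappa W_k)$, because $q_0(t)\geq C^{-1}\min(1,t^j)$. Were (\ref{diverge}) false, the event $E:=\{\sum_\K\eps_kk^\kappa W_k\leq M\}$ would have positive probability for some $M$. Define $z_k$ by $\mu_k(z_k)=1$. Then $\PP(\tau_k\leq z_k|\F_\infty)\leq k^\kappa W_k$. By (\ref{void}) and the convergence of $\PP(E|\F_m)$ to $\mathbf 1_E$,
$$
\E[k^\kappa W_k;E]\geq\PP(\tau_k\leq z_k,\ E)\longrightarrow\E[1-e^{-cZ};E]>0.
$$
This contradicts $\sum_\K\eps_k\E[k^\kappa W_k;E]\leq M$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}(i)]
If $(k_n)$ is bounded, the series diverges and $H_{n,j}>k_n$ eventually. Otherwise, let $\K$ be its range, and let $n_k$ be the last $n$ such that $k_n=k$. Then $H_{n,j}>k_n$ infinitely often if and only if $T_k\leq n_k$ for infinitely many $k\in\K$. Moreover, up to bounded factors,
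$$
\sum_{k\in\K}\mu_k(n_k)\asymp\sum_nn^{\beta-1}\sum_{k\in\K,\,k\geq k_n}e^{-\lambda k}k^{-\kappa}\asymp\sum_nn^{\beta-1}e^{-\lambda k_n}k_n^{-\kappa}.
$$
Proposition \ref{small} completes the proof.
\end{pf}

\section{Study of the lower envelope}

Given deterministic numbers $s_k\in[1,3\ln k]$, let $x_k$ be the $k$-admissible solution of $Z_m\Psi_k(x_k)=s_k$. By Proposition \ref{key}, it exists a.s.\ for large $k$. When it does not exist, define $x_k$ by $\mu_k(x_k)=1$. Then $x_k$ is $\F_m$-measurable, and by Lemma \ref{env} and (\ref{void}),
\begin{equation}\label{xk}
Z\Psi_k(x_k)=s_k+o(1),\qquad\PP(\tau_k>x_k|\F_m)\sim\pi_k:=e^{-s_k}\quad\text{a.s.}
\end{equation}

\subsection{The convergent case}

Suppose that $\sum e^{-t_k}<\infty$, and take $s_k=\min(t_k,2\ln k)-1$ for large $k$. Then $\sum\pi_k<\infty$, so a.s.\ $\tau_k\leq x_k$ eventually. By (\ref{depo}) and (\ref{xk}), a.s.
\begin{equation}\label{conv}
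Z\Psi_k(T_k)\leq\min(t_k,2\ln k)\quad\text{for all large }k.
\end{equation}

\subsection{The divergent case}

\begin{prop}\label{large}
Let $\K\subset\mathbb N$, and let $t_k\in[\frac12\ln k,2\ln k]$ satisfy $\sum_{k\in\K}e^{-t_k}=\infty$. Then a.s.\ $Z\Psi_k(T_k)>t_k$ for infinitely many $k\in\K$.
\end{prop}

Take $s_k=t_k+1$. Say that a box of generation $k$ is \emph{hit} if it receives at least $j$ balls during the window $(x_k/k^2,x_k]$. Let $A_k$ be the event that no box of generation $k$ is hit. By (\ref{thin}) and Proposition \ref{key},
$$
\PP(A_k|\F_m)\sim\pi_k\quad\text{a.s.},\qquad\PP(A_k,\ \tau_k\leq x_k)\leq jk^{-2}.
$$
In view of (\ref{depo}) and (\ref{xk}), it suffices to show that $A_k$ occurs for infinitely many $k\in\K$. We first estimate the correlations within a block $J_i:=[m_i^2,m_i^4)$, on which $m=m_i$ is constant.

\begin{lemma}\label{pair}
There are deterministic $d\in\mathbb N$ and $\eta>0$ such that, a.s., for all large $i$ and all $k,l\in J_i$,
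$$
\PP(A_k\cap A_l|\F_m)\leq\begin{cases}2\pi_kk^{-\eta}&\text{if }l-k\geq d,\\2\pi_k\pi_l&\text{if }l-k\geq k^\eta.\end{cases}
$$
\end{lemma}

\begin{pf}
Write $\PP^m:=\PP(\cdot|\F_m)$. For $|u|=m$, let $B_k(u)$ be the event that some descendant of $u$ in generation $k$ is hit. Different subtrees are independent under $\PP^m$, so
\begin{equation}\label{union}
\PP^m(A_k\cap A_l)\leq\exp\Big(-\sum_{|u|=m}\PP^m(B_k(u)\cup B_l(u))\Big).
\end{equation}
By Proposition \ref{key}, $\sum_u\PP^m(B_k(u))=\Lambda_k((1-k^{-2})x_k)=s_k+o(1)$. Also $Z\mu_k(x_k)/\ln k$ eventually lies between two deterministic positive constants. Hence
\begin{equation}\label{growth}
(x_l/x_k)^\beta\geq C^{-1}e^{\lambda(l-k)}\qquad(l\geq k).
\end{equation}

\emph{First bound.} Choose $d$ so that $x_l\geq2x_k$ when $l-k\geq d$. The function $\zeta(t):=-\ln(1-q_0(t))$ is comparable to $\min(t,t^j)$, so $\zeta(Mt)\leq CM^j\zeta(t)$ for $M\geq1$. Let $Y_u:=\sum_v\zeta(x_kp_v/M)$, the sum being over the descendants of $u$ in generation $k$. On $\{Y_u\leq1\}$ we have $\PP(B_k(u)^c|\F_\infty)\geq e^{-CM^j}$. Moreover
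$$
\PP^m(Y_u>1)\leq2\,\E[1-e^{-Y_u}|\F_m]=2q_{k-m}(x_kp_u/M).
$$
Given $\F_\infty$, the balls thrown during $(x_l/2,x_l]$ are independent of $B_k(u)$. Using only these balls to realize $B_l(u)$, we get
$$
\sum_u\PP^m(B_l(u)\setminus B_k(u))\geq e^{-CM^j}\big(\Lambda_l(x_l/2)-2\Lambda_k(x_k/M)\big).
$$
For fixed $M$, eventually $\Lambda_l(x_l/2)\geq2^{-j-1}\ln k$ and $\Lambda_k(x_k/M)\leq CM^{-\beta}\ln k$. Taking $M$ large makes the right-hand side at least $\eta\ln k$, for a deterministic $\eta>0$. The first bound follows from (\ref{union}).

\emph{Second bound.} By (\ref{union}), it suffices to prove that
$$
\Xi:=\sum_{|u|=m}\PP^m(B_k(u)\cap B_l(u))\longrightarrow0,
$$
uniformly for $l-k\geq k^\eta$. Since $l<k^2$, (\ref{growth}) shows that the windows of $k$ and $l$ are disjoint for large $i$.

On $B_k(u)\cap B_l(u)$, some $v$ in the subtree of $u$, with $m\leq n:=|v|\leq k$, is the last common ancestor of a hit box of generation $k$ and a hit box of generation $l$. Let $s=V(v)$. Given $\F_{n+1}$, the union bound over the children of $v$ (or $v$ itself if $n=k$) shows that the subtree of $v$ contains a hit box of generation $k$ with probability at most
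$$
g_k:=\begin{cases}\tO(1)\,e^{-s}&\text{if }j<\ts,\\
\tO(1)\big(\frac k{k-n+1}\big)^{3/2}(1+s)e^{-s}&\text{if }j\geq\ts\text{ and }s\geq0.\end{cases}
$$
Here we used (\ref{change}), (\ref{bounded}), and either $w\leq1$ or (\ref{crude}). The same bound holds for $l$. The conditional probability that $v$ is such a last common ancestor is then at most $\min(1,g_k)g_l$. If $n<k$, this holds because distinct children are independent. If $n=k$, it holds because the windows are disjoint.

If $j<\ts$, then $\min(1,g_k)g_l\leq g_k^\delta g_l=\tO(e^{-(1+\delta)s})$. Summing over $v$ gives $\Xi=\tO(W'_m\sum_{p\geq0}\gamma^p)$, which tends to $0$.

If $j\geq\ts$, the subtrees containing a negative position contribute at most $W_m$ to $\Xi$. Put $f(s):=(1+s)^2\min(1,k^2e^{-s})$. The many-to-one formula gives
$$
\Xi\leq W_m+\tO(1)\sum_{|u|=m}e^{-V(u)}\sum_{n=m}^k\Big(\frac l{l-n}\Big)^{3/2}\E_{V(u)}[f(S_{n-m});\uS_{n-m}\geq0].
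$$
By (\ref{R3}), the terms with $n\leq l/2$ contribute $\tO(W_m)$. For the others, $n-m\geq l/4$, and (\ref{R2}) bounds their contribution by
$$
\tO(W_m+Z_m)\sum_{n\leq k}(l-n)^{-3/2}=\tO\big((l-k)^{-1/2}\big).
$$
Thus $\Xi=\tO(k^{-1/8}+k^{-\eta/2})$, which tends to $0$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{large}]
Passing to a subset on which the series still diverges, we may assume that $\K$ lies in one residue class modulo $d$, and meets only blocks $J_i$ with $i$ of one parity. Put
$$
N_i:=\sum_{k\in\K\cap J_i}\mathbf 1_{A_k},\qquad\Pi_i:=\sum_{k\in\K\cap J_i}\pi_k.
$$
For large $i$, we have $\E[N_i|\F_{m_i}]\geq\Pi_i/2$, and Lemma \ref{pair} gives $\E[N_i^2|\F_{m_i}]\leq6\Pi_i+2\Pi_i^2$. By the Cauchy--Schwarz inequality,
$$
\PP(N_i\geq1|\F_{m_i})\geq\min(1,\Pi_i)/32,
$$
and the sum of these bounds diverges.

Let $\mathcal H_i$ be generated by $\F_{m_i}$ and the events $A_k$ with $k<m_i$. By admissibility, these events involve only balls thrown before time $e^{Cm_i}$, and only their positions down to generation $m_i$. On the other hand, $N_i$ involves only balls thrown after time $e^{m_i^2/C}$. For large $i$, therefore, $\PP(N_i\geq1|\mathcal H_i)=\PP(N_i\geq1|\F_{m_i})$. As $m_i^4=m_{i+2}$, the variable $N_i$ is $\mathcal H_{i+2}$-measurable. L\'evy's conditional Borel--Cantelli lemma, applied along the chosen parity, shows that $N_i\geq1$ infinitely often a.s.
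\end{pf}

\begin{pf}[Proof of Theorem \ref{lower}]
The convergent case is (\ref{conv}). In the divergent case, put $t'_k:=\min(\max(t_k,\frac12\ln k),2\ln k)$. Then $\sum e^{-t'_k}=\infty$. This is clear if $t_k\geq\frac12\ln k$ eventually. Otherwise, monotonicity gives $\sum_{i\leq k}e^{-t'_i}\geq\sqrt k$ for infinitely many $k$.

By Proposition \ref{large}, $Z\Psi_k(T_k)>t'_k$ infinitely often. By (\ref{conv}), applied to the sequence $2\ln k$, all large such indices satisfy $t'_k<2\ln k$, and hence $t'_k\geq t_k$.

Finally, under (\ref{cramer}), Lemma \ref{profile} and the admissibility of $T_k$ give $\Psi_k(T_k)-c\mu_k(T_k)\to0$ a.s. The criterion is unchanged when $t_k$ is replaced by $t_k\pm1$, which proves the last assertion.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}(ii)]
We first show that
\begin{equation}\label{limsupT}
\limsup_{k\to\infty}\frac{\mu_k(T_k)}{\ln k}=\frac1{cZ}\quad\text{a.s.}
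\end{equation}
Theorem \ref{lower} gives $\limsup Z\Psi_k(T_k)/\ln k=1$. This proves (\ref{limsupT}) unless $j>\ts$ and $X$ is lattice. In that case it still gives the upper bound, since $\chi\geq c$.

For the lower bound in the lattice case, put $b_k:=\frac32\ln k+\ln\ln k$. For an open arc $\mathcal A$ of $\mathbb R/h\mathbb Z$, let $\K_{\mathcal A}:=\{k:k\alpha-b_k\in\mathcal A\}$. This set has positive upper density. Indeed, for any $\xi>0$, the integers $k$ such that $k\alpha$ is within $\xi$ of $h\mathbb Z$ have bounded gaps. Also, for infinitely many $K$, the sequence $-b_k$ stays within $2\xi$ of the centre of $\mathcal A$ throughout $[K,(1+\xi/2)K]$.

Fix $\eps\in(0,1/2)$. Then $\sum_{k\in\K_{\mathcal A}}k^{\eps-1}=\infty$. By Proposition \ref{large}, a.s., for every arc $\mathcal A$ with rational endpoints,
$$
Z\Psi_k(T_k)>(1-\eps)\ln k\quad\text{for infinitely many }k\in\K_{\mathcal A}.
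$$
Choose such an arc on which $\chi(\,\cdot+\ln(cZ/(1-2\eps)))<(1+\eps)c$, and define $z_k$ by $cZ\mu_k(z_k)=(1-2\eps)\ln k$. Lemma \ref{profile} gives $Z\Psi_k(z_k)<(1-\eps)\ln k$ for large $k\in\K_{\mathcal A}$. So $T_k>z_k$ infinitely often, and letting $\eps\to0$ proves (\ref{limsupT}).

Now write $H=H_{n,j}$. We always have $n<T_H$. Conversely, if $n=T_k-1$, then $H\leq k$, and $\mu_l(n)/\ln l$ is decreasing in $l$. Hence (\ref{limsupT}) yields
$$
\limsup_{n\to\infty}\frac{n^\beta e^{-\lambda H}H^{-\kappa}}{\ln H}=\frac1{cZ}\quad\text{a.s.}
$$
It remains to take logarithms and to use $H\sim C_j\ln n$.
\end{pf}

\section{An explanation for the two envelopes}

This section is informal. After $n$ throws, the boxes of generation $k$ which hold at least $j$ balls form clusters. Given an early generation, the number of clusters is nearly Poisson, with mean of order $Zn^\beta e^{-\lambda k}k^{-\kappa}$.

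The factor $k^{-\kappa}$ is the cost of a constraint on the associated walk. When $j<\ts$, the walk has positive drift, and staying above a barrier costs only a constant. When $j=\ts$, the walk is centred, and staying above a barrier costs $k^{-1/2}$. When $j>\ts$, only the largest boxes matter, so the walk must also end near the barrier, which costs $k^{-3/2}$.

After this normalization, distant generations behave as if their birthday times were independent exponential variables. The first $k$ such variables range from about $1/k$ to about $\ln k$, and $k$ is of order $\ln n$. The small values raise $\lambda H_{n,j}$ by $\ln\ln n$ above its typical value, and the large values lower it by $\ln\ln\ln n$. The phase transition therefore moves the interval $[-\kappa,1-\kappa]$ but does not change its length.

\begin{thebibliography}{99}
\bibitem{Ai} E. A\"{\i}d\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41 (2013).
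\bibitem{AS10} E. A\"{\i}d\'ekon and Z. Shi. Weak convergence for the minimal position in a branching random walk: a simple proof. \emph{Period. Math. Hungar.} 61 (2010); arXiv:1006.1266.
\bibitem{AS14} E. A\"{\i}d\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014).
\bibitem{Be06} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.
\bibitem{Be08} J. Bertoin. Asymptotic regimes for the occupancy scheme of multiplicative cascades. \emph{Stochastic Process. Appl.} 118 (2008).
\bibitem{Bi} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977).
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.} 36 (2004).
\bibitem{Br} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983).
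\bibitem{Bu} S. Businger. Asymptotics of the occupancy scheme in a random environment and its applications to tries. arXiv:1609.03172.
\bibitem{CMS} Y. R. Chorbadzhiyska, M. Minchev and M. Savov. Asymptotics for beta-splitting trees via homogeneous fragmentations and meromorphic potential theory. arXiv:2608.18320.
\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher--KPP equations. \emph{Netw. Heterog. Media} 8 (2013).
\bibitem{Hu} Y. Hu. The almost sure limits of the minimal position and the additive martingale in a branching random walk. \emph{J. Theoret. Probab.} 28 (2015); arXiv:1211.5309.
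\bibitem{HS} Y. Hu and Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009).
\bibitem{IM} A. Iksanov and B. Mallein. Late levels of nested occupancy scheme in random environment. arXiv:2106.04843.
\bibitem{Jo} A. Joseph. A phase transition for the heights of a fragmentation tree. \emph{Random Structures Algorithms} 39 (2011); arXiv:0905.3545.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. II. \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976).
\bibitem{Ma} H. Ma. Extremal separation times and clade-count dynamics in fragmentation trees: a freezing transition. arXiv:2609.14325.
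\bibitem{Ro} M. I. Roberts. Almost sure asymptotics for the random binary search tree. arXiv:1002.3896.
\bibitem{St} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965).
\end{thebibliography}

\end{document}
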